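\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\begin{document}

\title{The Proton's Gluon Density from the Mass Dependence\\
of Lepton-Pair Production}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lepton pairs with large transverse momentum $Q_T$ probe the gluon density,
but part of the rate comes from $q\bar q$ annihilation and has to be
modelled. We show that at order $\alpha_s$ the dependence on the pair mass
$Q$ removes this background exactly, for spin-averaged and spin-dependent
cross sections, with no use of lepton angles or antiquark densities. An Abel
transform of the $Q_T$ spectrum is a cubic polynomial in $Q^2$. Spectra at
two masses determine the quark-gluon luminosity, and four give it in closed
form. With rapidity measured, three masses determine the gluon density point
by point. The mass dependence that makes the separation possible survives
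next-to-leading-logarithmic threshold resummation.
\end{abstract}

\section{Introduction}

A massive lepton pair produced in $h_1+h_2\rightarrow\gamma^*+X$;
$\gamma^*\rightarrow l\bar l$, acquires a large transverse momentum $Q_T$
through two subprocesses at order $\alpha_s$. Annihilation,
$q+\bar q\rightarrow\gamma^*+g$, measures a product of quark and {\it
antiquark} densities. QCD Compton scattering, $q+g\rightarrow\gamma^*+q$,
measures the {\it gluon} density, multiplied by a combination of quark
densities that is known from deep-inelastic scattering. An inclusive
measurement records only the sum of the two.

Berger and Klasen~\cite{BK}, summarizing work with Gordon~\cite{BGK1,BGK2},
found with specific parton densities that the Compton subprocess dominates
for $Q_T>Q/2$, and that it supplies 70 to 80\% of the rate at $Q_T\simeq Q$.
Following Ref.~\cite{BQ}, they noted that the quark densities can be traded
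for the structure functions $F_2$ or $g_1$ to the extent that annihilation is
negligible. The remaining 20 to 30\% must be taken from a parametrization.
The spin-dependent case is worse. If $\Delta g$ is small, Compton dominance
fails, and Ref.~\cite{BGK2} concluded that $\Delta g$ is then inaccessible.

Later work has made the predictions much more accurate. Logarithms of $Q_T/Q$
have been resummed~\cite{lowmass}, the next-to-leading order results have
been extended to polarized beams~\cite{NLO}, and the unpolarized spectrum is
known at the following order~\cite{NNLO} and used in global fits~\cite{fits}.
In these fits, parametrizations and other data decide how the rate divides
between the channels. The channel fractions have also been estimated from
lepton angular distributions, with an approximate formula or a simulation for
the Compton part~\cite{angles,Bodek}. Direct reconstructions of the gluon
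density have been developed for deep-inelastic scattering~\cite{DIS}.

In this paper, we show that the angle-integrated cross section in the region
$Q_T\geq Q/2$ already contains an exact separation of the two channels, so
that Compton dominance need not be assumed. Pairs of different mass probe the
same parton luminosities with different, calculable weights. We prove that
the rapidity-integrated spectra at two masses determine both luminosities,
and that one mass does not. Four masses give the quark-gluon luminosity in
closed form, and five obey a relation free of parton densities (Sec.~2). The
same results hold for polarized beams, however small $\Delta g$ may be
(Sec.~3). With rapidity measured, three masses determine the $q\bar q$, $qg$
and $gq$ luminosities separately as functions of both momentum fractions
(Sec.~4). These statements are exact at order $\alpha_s$ and leading twist,
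for photon exchange, massless quarks and arbitrary continuous parton
densities. Higher orders are treated in Sec.~5.

The idea of varying a kinematic parameter to separate two structure functions
is Rosenbluth's~\cite{Rosenbluth}. Our tools are Abel's integral equation
and, in Sec.~4, a mode-by-mode inversion of the kind introduced by
Cormack~\cite{Cormack}. We know of no earlier exact separation of the two
channels by their mass dependence.

\section{Unpolarized Cross Sections}

Let $\sqrt S$ be the hadronic energy, $y$ the rapidity of the pair, and
$m_T^2=Q^2+Q_T^2$. Write the parton momentum fractions as
$x_{1,2}=\sqrt{s/S}\,e^{\pm Y}$. In the partonic center-of-mass frame, the
pair has energy, momentum and velocity
\begin{equation}
E=\frac{s+Q^2}{2\sqrt s},\qquad P=\frac{s-Q^2}{2\sqrt s},\qquad v=\frac PE .
\end{equation}
Its longitudinal momentum is $k=m_T\sinh(y-Y)$, with $k^2=P^2-Q_T^2$. The
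Mandelstam invariants are $t=-\sqrt s\,(P-k)$ and $u=-\sqrt s\,(P+k)$, so
that $tu=sQ_T^2$ and $Q^2-t=\sqrt s\,(E-k)$. The partonic cross sections
are~\cite{BGK2}
\begin{equation}
s\frac{d\hat\sigma_{q\bar q}}{dt}=\frac{8\pi\alpha\alpha_se_q^2}{9s}\,
\frac{(t-Q^2)^2+(u-Q^2)^2}{tu},\qquad
s\frac{d\hat\sigma_{qg}}{dt}=\frac{\pi\alpha\alpha_se_q^2}{3s}\,
\frac{(s-Q^2)^2+\epsilon\,(t-Q^2)^2}{-st}.
\label{born}
\end{equation}
Here $\epsilon=+1$. We carry the symbol along because $\epsilon=-1$ will give
the spin-dependent case.

We multiply by $\delta(s+t+u-Q^2)$ and the decay factor $\alpha/(3\pi Q^2)$,
and integrate over $dx_1dx_2=ds\,dY/S$. The result is
\begin{equation}
\tilde\sigma\equiv\frac{9Q^2Q_T^2}{\alpha^2}\frac{d^3\sigma}{dQ^2dQ_T^2dy}
=\int_{s>Q^2}\!ds\,dY\,\delta\big(E-m_T\cosh(y-Y)\big)
\big[a\,(E^2+k^2)+b_1T(k)+b_2T(-k)\big],
\label{master}
\end{equation}
with
\begin{equation}
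T(k)=\frac{(P+k)\,[4P^2+\epsilon(E-k)^2]}{\sqrt s}.
\end{equation}
In terms of ${\cal N}=\alpha_s/(2Ss^{3/2})$ and
$F_2/x=\sum_qe_q^2(q+\bar q)$, the luminosities are
\begin{equation}
\begin{gathered}
a=\tfrac{16}{3}\,{\cal N}\sum_qe_q^2
\big[q(x_1)\bar q(x_2)+\bar q(x_1)q(x_2)\big],\\
b_1={\cal N}\,\frac{F_2(x_1)}{x_1}\,g(x_2),\qquad
b_2={\cal N}\,g(x_1)\,\frac{F_2(x_2)}{x_2}.
\end{gathered}
\label{lumi}
\end{equation}
We take the renormalization and factorization scales to be fixed or to depend
on $s$ alone. The luminosities then do not depend on the pair momentum. Other
choices differ by terms of higher order.

Define $A(s)=\int dY\,a$ and $C(s)=\int dY\,(b_1+b_2)$. For $pp$ or $p\bar p$
collisions, with $\tau=s/S$,
\begin{equation}
C(s)=\frac{\alpha_s}{Ss^{3/2}}\int_\tau^1\frac{dx}{x}\,
\frac{F_2(x)}{x}\,g\Big(\frac\tau x\Big).
\label{C}
\end{equation}
The gluon density is the only unknown in $C$. Our aim is to recover $C$ on an
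interval $s_0\leq s\leq S$ without knowing $A$. We use masses for which
$P(s_0)\geq Q/2$, or equivalently $v\geq1/\sqrt5$ throughout the interval.

\medskip
{\it The transformed spectrum is a cubic in $Q^2$.} Let
$\tilde\sigma_0=\int dy\,\tilde\sigma$, and form
\begin{equation}
I(Q^2,s)=\frac1\pi\int_{P^2}^{\infty}
\frac{dQ_T^2\;\tilde\sigma_0(Q^2,Q_T^2)}{\sqrt{Q_T^2-P^2}},\qquad
V(Q^2,s)=-\frac{\partial I}{\partial s}\bigg|_{Q^2}.
\label{abel}
\end{equation}
These quantities are built from the measured spectrum at $Q_T\geq P\geq Q/2$.
We claim that
\begin{equation}
\begin{split}
V(Q^2,s)={}&\frac{(s+Q^2)^2}{2s}\,A(s)
+\frac{(s-Q^2)\,[4(s-Q^2)^2+\epsilon(s+Q^2)^2]}{4s^2}\,C(s)\\
&+\frac{s^2-Q^4}{4s^2}\int_s^Sds'
\Big[A(s')-\frac\epsilon2\Big(1+\frac{3Q^2}{s'}\Big)C(s')\Big].
\end{split}
\label{cubic}
\end{equation}

To derive Eq.~(\ref{cubic}), note that the delta function in
Eq.~(\ref{master}) has two roots in $y$, with opposite signs of $k$ and
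Jacobian $1/|k|$. Since $\sqrt s=E+P$,
\begin{equation}
T(k)+T(-k)=2E^2r(v)-\epsilon\Big(1+\frac{3Q^2}{s}\Big)k^2,\qquad
r(v)=\frac{v\,(4v^2+\epsilon)}{1+v}.
\label{r}
\end{equation}
Let $E'$, $P'$, $v'$ refer to the integration variable $s'$, and now put
$k=(P'^2-Q_T^2)^{1/2}$. Then
\begin{equation}
\tilde\sigma_0=\int_{P'>Q_T}\frac{ds'}{k}
\Big\{2E'^2\big[A+r(v')C\big]
+k^2\Big[2A-\epsilon\Big(1+\frac{3Q^2}{s'}\Big)C\Big]\Big\}.
\end{equation}
Insert this in Eq.~(\ref{abel}) and exchange the integrations. With
$\Lambda=P'^2-P^2$, any function $\Phi$ satisfies
\begin{equation}
\frac1\pi\int_{P^2}^{P'^2}\frac{dQ_T^2}{\sqrt{Q_T^2-P^2}}\,
\frac{\Phi(k^2)}{k}
=\frac1\pi\int_0^1\frac{d\lambda\;\Phi(\lambda\Lambda)}
{\sqrt{\lambda(1-\lambda)}} .
\label{avg}
\end{equation}
The right side is $1$ for $\Phi=1$ and $\Lambda/2$ for $\Phi=k^2$. Hence
\begin{equation}
I=\int_s^Sds'\Big\{2E'^2\big[A+r(v')C\big]
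+\Lambda\Big[A-\frac\epsilon2\Big(1+\frac{3Q^2}{s'}\Big)C\Big]\Big\}.
\end{equation}
Differentiating, with $\partial P^2/\partial s=EP/s=(s^2-Q^4)/(4s^2)$, we
obtain Eq.~(\ref{cubic}).

\medskip
{\it Four masses give the gluon luminosity in closed form.} At fixed $s$, the
polynomial in Eq.~(\ref{cubic}) may be evaluated at the unphysical point
$Q^2=-s$. The first and third terms vanish there, and the second equals
$8sC(s)$. A cubic is fixed by four values, so for any four distinct masses
Lagrange's formula gives
\begin{equation}
\boxed{\;C(s)=\frac1{8s}\sum_{i=1}^4V(Q_i^2,s)
\prod_{j\neq i}\frac{s+Q_j^2}{Q_j^2-Q_i^2}\;}
\label{four}
\end{equation}
Annihilation has cancelled identically. Evaluation at $Q^2=+s$ gives $2sA(s)$
in the same way. The integral $I$ is also a cubic in $Q^2$, so its fourth
divided difference vanishes. Any five masses therefore obey
\begin{equation}
\sum_{i=1}^5\frac{I(Q_i^2,s)}{\prod_{j\neq i}(Q_i^2-Q_j^2)}=0 .
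\label{five}
\end{equation}
This relation holds for any beams and involves no parton densities. A
violation measures effects beyond Eq.~(\ref{master}).

\medskip
{\it Two masses suffice.} The extrapolation in Eq.~(\ref{four}) has large
coefficients and magnifies errors. It can be avoided by using the fact that
the integral in Eq.~(\ref{cubic}) contains the same two unknown functions.
Put $L=(A,C)$ and $z=Q^2/s=(1-v)/(1+v)$. Dividing Eq.~(\ref{cubic}) by $2E^2$
gives
\begin{equation}
W\equiv\frac{V}{2E^2}=A+r(v)\,C+\int_s^Sds'\,\kappa(v)\cdot L(s'),\qquad
\kappa(v)=\frac1{2s}\Big(v,\;-\frac\epsilon2\Big[v+3vz\frac s{s'}\Big]\Big).
\label{W}
\end{equation}
The weight of the Compton channel is strictly monotonic. For either sign of
$\epsilon$,
\begin{equation}
\frac{dr}{dv}=\frac{8v^3+12v^2+\epsilon}{(1+v)^2}>1
\qquad\text{for}\quad\frac1{\sqrt5}\leq v\leq1,
\label{slope}
\end{equation}
because $8v^3+11v^2-2v-2$ is positive at $v=1/\sqrt5$ and increasing beyond
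it. For two masses $Q_1\neq Q_2$, we may thus define the measured vector
$F=(F_A,F_C)$ by
\begin{equation}
F_C=\frac{W_1-W_2}{r_1-r_2},\qquad F_A=W_2-r_2F_C .
\end{equation}
The two copies of Eq.~(\ref{W}) become a Volterra system, $F=L+KL$, where
$(KL)(s)=\int_s^Sds'\,K(s,s')L(s')$. The $C$ row of $K$ is
$[\kappa(v_1)-\kappa(v_2)]/(r_1-r_2)$. The $A$ row is $\kappa(v_2)$ minus
$r_2$ times the $C$ row.

The kernel has a bound that does not depend on the masses. In our range,
$d(vz)/dv=2/(1+v)^2-1$ lies between $-1/2$ and $0$. Together with
Eq.~(\ref{slope}), this shows that the absolute values of the entries in the
$C$ row sum to at most $3/(4s)$. For $\kappa(v)$ the sum is at most
$3v(1+z)/(4s)\leq3/(4s)$, and $|r|\leq5/2$. In the maximum norm, therefore,
$\|K(s,s')\|\leq21/(8s)<3/s$. The kernel of $K^n$ is then bounded by
$(3/s)\,[3\ln(s'/s)]^{n-1}/(n-1)!$. It follows that the solution is unique
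and is given by a convergent series,
\begin{equation}
\boxed{\;L=\sum_{n=0}^\infty(-K)^nF,\qquad
\|L(s)-F(s)\|\leq\frac3s\int_s^Sds'\Big(\frac{s'}s\Big)^3\|F(s')\|\;}
\label{two}
\end{equation}
By linearity, the same inequality controls the propagation of errors from $F$
to $L$.

The lever arm is substantial. The function $r$ falls from $5/2$ for $Q\ll P$
to $2/3$ at $P=Q/\sqrt3$. As an illustration, keep only the local terms in
Eq.~(\ref{W}), and suppose that the Compton share of $W_1$ is 80\% at the
first of these points. Then $W_2=0.41\,W_1$ at the second, and independent
relative errors $\delta$ on $W_1$ and $W_2$ produce a relative error
$1.8\,\delta$ on $C$. Narrow mass bins are not required. Equation~(\ref{abel})
weights each event according to its own mass, so $W$ may be averaged over two
disjoint mass intervals, chosen to avoid resonances. The mean values of $r$
differ, and the proof is unchanged.

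\medskip
{\it One mass does not suffice.} Take any continuous variation $\delta C$. At
a single mass, the condition $\delta W=0$ is a scalar Volterra equation for
$\delta A$, and it always has a solution. Then $\delta I=0$, and
$\delta\tilde\sigma_0=0$ because the Abel transform is injective. If
$\delta C$ is small and vanishes near $s=S$, the same is true of $\delta A$,
so positive luminosities remain positive. A single spectrum therefore cannot
fix $C$ without information on $A$. This applies in particular to the direct
contribution to the rapidity-integrated prompt photon spectrum, for which
only $Q=0$ is available.

\section{Polarized Cross Sections}

For longitudinally polarized beams, let
$\Delta\sigma=(\sigma_{++}-\sigma_{+-})/2$. The spin-dependent annihilation
cross section is minus the spin-averaged one, and the spin-dependent Compton
cross section is that of Eq.~(\ref{born}) with $\epsilon=-1$~\cite{BGK2}.
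Equation~(\ref{master}) therefore holds for $\Delta\sigma$ after the
replacements
\begin{equation}
\epsilon\rightarrow-1,\qquad q\,\bar q\rightarrow-\Delta q\,\Delta\bar q,
\qquad F_2/x\rightarrow2g_1,\qquad g\rightarrow\Delta g .
\end{equation}
The derivations of Eqs.~(\ref{cubic}) to (\ref{two}) allowed both signs of
$\epsilon$ and did not use positivity of the luminosities. Spin-dependent
spectra at two masses thus determine the convolution $g_1\otimes\Delta g$,
defined as in Eq.~(\ref{C}), whatever its size relative to the
$\Delta q\,\Delta\bar q$ term. This removes the condition on $\Delta g$ found
in Ref.~\cite{BGK2}.

The term proportional to $\epsilon$ in Eq.~(\ref{cubic}) vanishes at
$Q^2=-s$, so the coefficients in Eq.~(\ref{four}) are the same for both
cross sections. In $pp$ collisions, the ratio of the spin-dependent sum to
the spin-averaged sum is exactly
\begin{equation}
\frac{\Delta C(s)}{C(s)}=\frac{(g_1\otimes\Delta g)(\tau)}
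{(F_1\otimes g)(\tau)},\qquad F_1=\frac{F_2}{2x}.
\end{equation}
There is no dilution by annihilation or by a partonic analyzing power. For
the two-mass method, a convenient choice is $P=Q_2/\sqrt3$. There $v=1/2$ and
$r=0$, so the local term in $W_2$ measures the annihilation background alone.

\section{Rapidity Dependence}

The convolution in Eq.~(\ref{C}) can be avoided if the rapidity is recorded.
{\it The spectra in $Q_T$ and $y$ at any three distinct masses with
$P(s_0)\geq Q/2$ determine $a$, $b_1$ and $b_2$ at every point with
$x_1x_2\geq s_0/S$.} This holds for any beams, polarized or not. By
Eq.~(\ref{lumi}), $g(x_2)$ or $\Delta g(x_2)$ then follows on division by the
structure function at a single value of $x_1$ where it is nonzero.

For the proof, put $c=b_1+b_2$ and $d=b_1-b_2$. Let a subscript $\omega$
denote the Fourier transform in $y$ or $Y$, with weight $e^{i\omega y}$ or
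$e^{i\omega Y}$. Write $T(k)=T_e(k^2)+kT_o(k^2)$, and let
$\eta=\tanh^{-1}(k/E')$. Summing over the two roots in Eq.~(\ref{master})
gives
\begin{equation}
\tilde\sigma_\omega=\int_{P'>Q_T}\frac{2\,ds'}{k}
\Big\{\cos(\omega\eta)\big[a_\omega(E'^2+k^2)+c_\omega T_e\big]
+ik\sin(\omega\eta)\,d_\omega T_o\Big\}.
\end{equation}
Since $k\leq P'<E'$, each coefficient in the braces is a smooth function of
$k^2$ and $s'$. We apply the transform (\ref{abel}) and use Eq.~(\ref{avg}):
\begin{equation}
I_\omega=\int_s^Sds'\,\big[a_\omega G_a+c_\omega G_c+d_\omega G_d\big].
\end{equation}
The kernels $G(s,s')$ are smooth, with
\begin{equation}
G_a(s,s)=2E^2,\qquad G_c(s,s)=2E^2r,\qquad
G_d=\frac{i\omega T_o(0)}{E'}\,\Lambda+O(\Lambda^2),
\end{equation}
and $T_o(0)=[4P'^2+\epsilon(E'^2-2E'P')]/\sqrt{s'}$. Because $G_d$ vanishes
at $s'=s$, we introduce $e_\omega(s)=\int_s^Sds'\,d_\omega$ and integrate by
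parts. The last term becomes
$\int_s^Sds'\,e_\omega\,\partial G_d/\partial s'$, with no boundary
contribution. Differentiation with respect to $s$ now yields
\begin{equation}
-\frac1{2E^2}\frac{\partial I_\omega}{\partial s}
=a_\omega+r\,c_\omega
+\frac{i\omega}{2s}\Big[r-\frac{2\epsilon v^2}{1+v}\Big]e_\omega
+\int_s^Sds'\,\kappa_\omega(s,s')\cdot(a_\omega,c_\omega,e_\omega)(s'),
\label{three}
\end{equation}
where $\kappa_\omega$ is continuous on $s_0\leq s\leq s'\leq S$.

For three masses, the determinant of the local terms in Eq.~(\ref{three}) is
$i\epsilon\omega/[s\prod_i(1+v_i)]$ times
\begin{equation}
\det\big(1+v_i,\;v_i^2,\;4v_i^3+\epsilon v_i\big)
=\big[4(v_1v_2+v_1v_3+v_2v_3+v_1v_2v_3)-\epsilon\big]
\prod_{i<j}(v_j-v_i).
\end{equation}
The bracket exceeds $12/5-1$ when all $v_i\geq1/\sqrt5$, and the $v_i$ are
distinct. For $\omega\neq0$ we therefore have a Volterra system of the second
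kind with a continuous kernel. As in Sec.~2, a convergent iteration gives its
unique solution $(a_\omega,c_\omega,e_\omega)$. Then
$d_\omega=-\partial e_\omega/\partial s$, the value at $\omega=0$ follows by
continuity, and Fourier inversion completes the proof. We do not claim an
error bound that is uniform in $\omega$.

\medskip
These reconstructions use all kinematically allowed rapidities. {\it
Annihilation can also be cancelled within an arbitrarily small acceptance.}
Regard $q^\pm=m_Te^{\pm y}$ and $Q^2$ as independent variables. With
$\partial_\pm=\partial/\partial q^\pm$ and $\theta_\pm=q^\pm\partial_\pm$,
define
\begin{equation}
U_j=\sum_\pm(\theta_\pm+j)(\theta_\pm+j-1),\qquad
M=\big(\theta_++\theta_-+Q^2\partial_{Q^2}\big)\,\partial_{Q^2}.
\end{equation}
For $Q_T>0$, the annihilation part of Eq.~(\ref{master}) satisfies
\begin{equation}
D\,\tilde\sigma_{q\bar q}=0,\qquad D=U_0\,\partial_+\partial_-+U_1M .
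\label{pde}
\end{equation}
To see this, let $\chi=s+Q^2-\sqrt s\,(e^Yq^-+e^{-Y}q^+)$ be the squared
recoil mass. Put $\Psi=\int ds\,dY\,a\,s^{-1/2}\chi$, integrated over the
component of $\chi>0$ in which the recoil energy is positive. Direct
differentiation gives $U_0\Psi=\tilde\sigma_{q\bar q}$ and
$(\partial_+\partial_-+M)\Psi=\int ds\,dY\,a\,s^{-1/2}\chi\,\delta(\chi)=0$.
The operators $U_0$, $U_1$ and $M$ commute, and
$\partial_+\partial_-U_0=U_1\partial_+\partial_-$. Hence
$D\tilde\sigma_{q\bar q}=U_0U_1(\partial_+\partial_-+M)\Psi=0$.

For any smooth $\varphi$ supported inside the acceptance, the integral of
$\tilde\sigma$ against $D^\dagger\varphi$ thus contains only $b_1$ and $b_2$.
The Compton kernel is not removed as well. It equals the annihilation kernel
times $\rho=T(k)/(E^2+k^2)$. The most singular term in its image under $D$ is
$\delta'''(\chi)$ times a nonzero multiple of the derivative of $\rho$ along
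the characteristics of $\partial_+\partial_-+M$. These curves rescale the
recoil momentum, varying $v$ at fixed $k/P$. On each of them, $\rho$ is a
rational function of $v$ that vanishes at $v=0$ but not identically, and so
it is not constant.

\section{Higher Orders}

The polynomial property (\ref{cubic}) is specific to order $\alpha_s$, but
the two-mass separation extends order by order. Write the two
rapidity-integrated spectra as
$\tilde\sigma_0=({\cal B}+\delta{\cal B})L+\tilde\sigma_{\rm rest}$. Here
${\cal B}$ is the operator inverted in Sec.~2, and $\delta{\cal B}$ collects
all corrections that multiply $A$ or $C$. The term $\tilde\sigma_{\rm rest}$
contains the luminosities that first appear at order $\alpha_s^2$ or later,
namely $gg$ and the remaining quark flavor structures. As a formal series in
$\alpha_s$,
\begin{equation}
L=\sum_{n=0}^\infty\big(-{\cal B}^{-1}\delta{\cal B}\big)^n\,
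{\cal B}^{-1}\big(\tilde\sigma_0-\tilde\sigma_{\rm rest}\big).
\label{formal}
\end{equation}
The first correction needs only the known coefficient functions~\cite{NLO}.
The annihilation luminosity $A$ is an output at every order. Outside
information on the antiquark densities enters only through
$\tilde\sigma_{\rm rest}$, which is of relative order $\alpha_s$ and was
found to be small in the unpolarized calculations of Refs.~\cite{BK,BGK2}.

One might worry that large threshold logarithms could flatten the mass
dependence on which the separation rests. {\it At next-to-leading-logarithmic
(NLL) accuracy they do not.} Near the partonic threshold, each channel
factorizes as~\cite{BLS}
\begin{equation}
s\frac{d^2\hat\sigma}{dt\,du}=\hat\sigma^{(0)}H
\int d\ell\,J(\chi-2E_J\ell)\,{\cal S}(\ell).
\end{equation}
Here $H$ is the hard function, and $J$ is the jet function of the recoiling
parton, whose energy is $E_J$. The soft function ${\cal S}$ depends on the
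three partons only through their colors and directions. Neither $J$ nor
${\cal S}$ depends on helicities. The Laplace transform $\tilde\jmath$ of
$J$, at conjugate scale $\mu_J^2$, obeys
\begin{equation}
\frac{d\ln\tilde\jmath}{d\ln\mu}
=-2C_J\Big[\frac{\alpha_s}{\pi}+O(\alpha_s^2)\Big]\ln\frac{\mu_J^2}{\mu^2}
+(\text{terms independent of }\mu_J).
\label{rg}
\end{equation}
The color factor $C_J$ is $C_F$ for Compton scattering and $C_A$ for
annihilation.

Let $s_{\rm th}=(m_T+Q_T)^2$, and take the $N$th Mellin moment in
$x=s_{\rm th}/s$ of the rapidity-integrated kernels. Near $x=1$ and
$\eta=y-Y=0$,
\begin{equation}
\chi\simeq\sqrt{s_{\rm th}}\,\big[Q_T(1-x)-m_T\eta^2\big].
\end{equation}
At large $N$, the weight $e^{-N(1-x)}$ therefore splits into a Gaussian in
$\eta$, common to both channels, and a Laplace transform in $\chi$. The
recoil is perpendicular to the beams, with $E_J=Q_T$ and $v=Q_T/m_T$. The jet
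scale is $\mu_J^2=Q_T\sqrt{s_{\rm th}}/\bar N$, where
$\bar N=Ne^{\gamma_E}$. The soft scale is
$\mu_J^2/(2E_J)=\sqrt{s_{\rm th}}/(2\bar N)$, so {\it the soft function does
not depend on $Q$ at fixed $s_{\rm th}$}.

We choose $\mu^2=s_{\rm th}$, so that $H=1$ at NLL accuracy. The ratio of the
Compton and annihilation moments is then
$R=r(v)\,\tilde\jmath_q/\tilde\jmath_g$, times a positive factor independent
of $v$. Integrating Eq.~(\ref{rg}) from $\mu_J$, where $\tilde\jmath$ has no
large logarithm, gives
\begin{equation}
\frac{\partial\ln(\tilde\jmath_q/\tilde\jmath_g)}{\partial\ln\mu_J^2}
=\gamma\equiv(C_A-C_F)\int_{\mu_J^2}^{s_{\rm th}}
\frac{d\mu^2}{\mu^2}\frac{\alpha_s(\mu)}{\pi}>0 .
\end{equation}
Since $\mu_J^2\propto Q_T=\sqrt{s_{\rm th}}\,v/(1+v)$, we find, up to a
positive factor,
\begin{equation}
\frac{\partial R}{\partial v}\propto
\frac{dr}{dv}+\frac{\gamma\,r}{v(1+v)}
=\frac{8v^3+12v^2+\epsilon+\gamma\,(4v^2+\epsilon)}{(1+v)^2}.
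\end{equation}
In the unpolarized case this is positive, and resummation increases the
logarithmic slope of $R$. In the polarized case it is positive for all
$v\geq1/2$. It is also positive for $1/\sqrt5\leq v<1/2$ provided that
$\gamma\leq10$, which covers any perturbative value. The $2\times2$ matrix of
resummed moments at two masses has a determinant proportional to
$R(v_1)-R(v_2)$, and it therefore remains nonsingular.

Equation~(\ref{formal}) is a formal expansion, and the NLL result holds at
leading power in $1/N$. We have not evaluated the corrections numerically or
applied the method to data. For $Q\ll Q_T$, the fragmentation logarithms of
Ref.~\cite{lowmass} must be included in $\delta{\cal B}$ and
$\tilde\sigma_{\rm rest}$. Equation~(\ref{five}) offers a direct experimental
check on the size of such effects.

\begin{thebibliography}{99}

\bibitem{BK} E.~L.~Berger and M.~Klasen, hep-ph/0009257.

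\bibitem{BGK1} E.~L.~Berger, L.~E.~Gordon and M.~Klasen,
Phys.\ Rev.\ D {\bf 58}, 074012 (1998).

\bibitem{BGK2} E.~L.~Berger, L.~E.~Gordon and M.~Klasen,
Phys.\ Rev.\ D {\bf 62}, 014014 (2000), hep-ph/9909446.
The partonic cross sections are Eqs.~(13)--(15) there.

\bibitem{BQ} E.~L.~Berger and J.-W.~Qiu,
Phys.\ Rev.\ D {\bf 40}, 778 (1989).

\bibitem{lowmass} E.~L.~Berger, J.-W.~Qiu and X.~Zhang,
Phys.\ Rev.\ D {\bf 65}, 034006 (2002);
Z.-B.~Kang, J.-W.~Qiu and W.~Vogelsang,
Phys.\ Rev.\ D {\bf 79}, 054007 (2009).

\bibitem{NLO} P.~B.~Arnold and M.~H.~Reno,
Nucl.\ Phys.\ B {\bf 319}, 37 (1989);
R.~J.~Gonsalves, J.~Paw{\l}owski and C.-F.~Wai,
Phys.\ Rev.\ D {\bf 40}, 2245 (1989).
For polarized beams, V.~Ravindran, J.~Smith and W.~L.~van Neerven,
Nucl.\ Phys.\ B {\bf 647}, 275 (2002).

\bibitem{NNLO} A.~Gehrmann-De Ridder {\it et al.},
Phys.\ Rev.\ Lett.\ {\bf 117}, 022001 (2016);
R.~Boughezal {\it et al.}, Phys.\ Rev.\ Lett.\ {\bf 116}, 152001 (2016).

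\bibitem{fits} R.~Boughezal, A.~Guffanti, F.~Petriello and M.~Ubiali,
JHEP {\bf 07}, 130 (2017);
J.~M.~Cruz-Martinez, E.~R.~Nocera, L.~Rottoli and P.~Torrielli,
arXiv:2607.19183.

\bibitem{angles} J.~C.~Collins, Phys.\ Rev.\ Lett.\ {\bf 42}, 291 (1979);
R.~L.~Thews, Phys.\ Rev.\ Lett.\ {\bf 43}, 987 (1979);
J.-C.~Peng, W.-C.~Chang, R.~E.~McClellan and O.~Teryaev,
Phys.\ Lett.\ B {\bf 758}, 384 (2016).

\bibitem{Bodek} A.~Bodek {\it et al.}, arXiv:2609.23552.

\bibitem{DIS} M.~M.~Block, L.~Durand and D.~W.~McKay, arXiv:0710.3212;
G.~R.~Boroun, L.~Durand and P.~Ha, arXiv:2605.08940.
For the determination of parton densities as a linear inverse problem, see
H.~H\"anninen, arXiv:2609.11896.

\bibitem{Rosenbluth} M.~N.~Rosenbluth, Phys.\ Rev.\ {\bf 79}, 615 (1950).

\bibitem{Cormack} A.~M.~Cormack, J.\ Appl.\ Phys.\ {\bf 34}, 2722 (1963).

\bibitem{BLS} T.~Becher, C.~Lorentzen and M.~D.~Schwartz,
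Phys.\ Rev.\ D {\bf 86}, 054026 (2012), arXiv:1206.6115;
T.~Becher and M.~D.~Schwartz, JHEP {\bf 02}, 040 (2010).

\end{thebibliography}

\end{document}
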